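\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cdim}{\operatorname{ARdim}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\nuc}{\mathcal{N}}

\begin{document}

\title{Amenable contracting groups without the Liouville property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Matte Bon, Nekrashevych and Zheng, if the limit space of a finitely generated contracting self-similar group has conformal dimension $\alpha<2$, then every symmetric measure on the group with a finite moment of order $\beta>\alpha$ is Liouville. They asked for contracting groups that are amenable but not Liouville. We construct an amenable, contracting, just-infinite branch group of conformal dimension exactly $2$ on which no adapted measure with finite first moment is Liouville. For a dense set of values $\alpha\in(1,2)$, the same construction gives a group of conformal dimension $\alpha$ carrying a symmetric non-Liouville measure with finite $\alpha$-moment. Thus neither of the two strict inequalities in their theorem can be relaxed.
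\end{abstract}

\begin{center}
{\bf Mathematics Subject Classification (2020)} Primary 20E08; Secondary 60J50, 43A07, 30L10.
\end{center}

\section{Introduction}

A probability measure on a group is called Liouville if all its bounded harmonic functions are constant. A group that carries an adapted Liouville measure is amenable \cite{KV}, and this implication has been one of the main tools for proving amenability of self-similar groups. It was used by L.~Bartholdi and B.~Vir\'ag for the Basilica group \cite{BV}, and later for groups generated by automata of bounded or linear activity \cite{BKN,AAV,AAMV}.

N.~Matte Bon, V.~Nekrashevych and T.~Zheng \cite{MNZ} found a geometric form of this method. A contracting self-similar group $G$ has a limit space, and this space has an Ahlfors-regular conformal dimension $\cdim(G)$. They proved that if $G$ is finitely generated and $\alpha=\cdim(G)<2$, then every symmetric measure on $G$ with a finite moment of some order $\beta>\alpha$ is Liouville. In the other direction, G.~Amir and B.~Vir\'ag \cite{AV} found non-Liouville groups generated by automata of polynomial activity, and \cite{MNZ} contains a non-Liouville contracting group. The introduction of \cite{MNZ} poses the problem of finding contracting groups that are \emph{amenable} but not Liouville for simple random walks. The theorem also leaves open the two endpoint cases $\alpha=2$ and $\beta=\alpha$.

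In this paper we solve the problem and settle both endpoint cases. For all integers $k\geq 1$ and $q\geq 2$ we construct an amenable, contracting, self-replicating, just-infinite regular branch group $G_{k,q}$ of conformal dimension $\alpha=1+\frac1k\log_2q$ (Theorem \ref{main}). If $\alpha\geq 2$, then no adapted measure with finite first moment on $G_{k,q}$ is Liouville, whether it is symmetric or not. In particular, $G_{1,2}$ is an amenable non-Liouville contracting group of the least conformal dimension allowed by \cite{MNZ}. If $\alpha<2$, then $G_{k,q}$ carries a symmetric non-Liouville measure with finite $\alpha$-moment, and this determines its critical constant for the Liouville property (Corollary \ref{maincor}). It is also asked in \cite{MNZ} whether virtually nilpotent groups are essentially the only contracting groups for which this constant is smaller than the critical exponent of contraction. Proposition \ref{strict} gives examples that are not virtually nilpotent.

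The groups are designed through their Schreier graphs. We start with a virtually abelian group whose orbits form about $n^5$ parallel lines at the $n$-th scale, and connect these lines by adding a branch group. Next we multiply the resulting graph by $q^n$ sheets, by means of a locally finite extension, and place a lamp at one boundary point. Finally we add a branch group once more. The sheets determine the conformal dimension. The polynomial number of lines does not change it, but makes the orbit of the lamp transient in the critical case.

Several ingredients come from earlier work. The branch group that we add is a variant of P.~Neumann's construction \cite{Neu}, and amenability of the result follows from the criterion of K.~Juschenko, V.~Nekrashevych and M.~de la Salle \cite{JNS}. The sheets are attached as in Laakso's spaces \cite{La}. Algebraically this is a self-similar wreath product; such actions, including actions of the lamplighter groups over $\Z^d$, were studied in \cite{DS,ADO}. We compute the conformal dimension from its description by moduli of Schreier graphs in \cite{N26}, using an elementary special case of the contracting models of \cite{N14} and of the energies of graph maps of \cite{PT}. The passage from transience to bounded harmonic functions is the lamplighter argument of \cite{KV}, in the form for germs due to A.~Erschler \cite{Er}.

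\section{Preliminaries}

\subsection{Self-similar groups}

Let $X$ be a finite alphabet, $X^*$ the rooted tree of finite words over $X$, and $X^\omega$ its boundary. For $g\in\Aut(X^*)$ and $v\in X^*$, the \textbf{section} $g|_v$ is defined by $g(vw)=g(v)\,g|_v(w)$. We have
\begin{equation}\label{chain}
(gh)|_v=g|_{h(v)}\,h|_v .
\end{equation}
For $K\leq\Aut(X^*)$, we write $K^{X^n}$ for the group of automorphisms that fix all words of length $n$ and whose sections at these words lie in $K$.

\begin{defi}{\rm(See \cite{N05}.)}
A group $G\leq\Aut(X^*)$ is \textbf{self-similar} if it contains all sections of its elements. Such a group is
\begin{itemize}
\item \textbf{self-replicating} if it is transitive on $X$ and, for every $x\in X$, the map $g\mapsto g|_x$ sends the stabilizer of $x$ onto $G$;
\item \textbf{regular branch} if it is transitive on every level and has a subgroup $K$ of finite index with $K^X\leq K$;
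\item \textbf{contracting} if there is a finite set $\nuc\subset G$ such that, for each $g\in G$, we have $g|_v\in\nuc$ for all long enough words $v$. The smallest such set is the \textbf{nucleus}.
\end{itemize}
\end{defi}

A self-replicating group is transitive on every level. An infinite group is \textbf{just-infinite} if all its proper quotients are finite. The \textbf{rigid stabilizer} of the $n$-th level in $G$ is the subgroup generated by the elements of $G$ supported on a single subtree $vX^*$ with $|v|=n$. If $G$ is transitive on every level, then each non-trivial normal subgroup of $G$ contains the derived subgroup of the rigid stabilizer of some level \cite[proof of Theorem 4]{Gr}.

\subsection{Schreier graphs and conformal dimension}

Let $G$ be contracting with nucleus $\nuc$. The \textbf{Schreier graph} $\Gamma_n$ has vertex set $X^n$ and, for all $v\in X^n$ and $s\in\nuc$, an arrow $(v,s)$ from $v$ to $s(v)$ labeled by $s|_v$. A directed path that starts at $v$ and applies $s_1,\dots,s_m$ in turn is \textbf{essential} if the product $(s_m\cdots s_1)|_v$ of its labels is not in $\nuc$. A function $\phi\geq0$ on the arrows is \textbf{admissible} if its sum along every essential path is at least $1$. For $p\geq1$, put
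$$
M_p(n)=\inf_{\phi\text{ admissible}}\ \sum_{(v,s)}\phi(v,s)^p,\qquad \theta_p=\lim_{n\to\infty}M_p(n)^{1/(np)}.
$$
The following result is all that we need to know about the limit space.

\begin{thm}[{\cite[Theorem 1.3]{N26}}]\label{modulus}
The Ahlfors-regular conformal dimension of the limit space of $G$ is $\cdim(G)=\inf\{p:\theta_p<1\}$.
\end{thm}

\subsection{Random walks and amenability}

Let $G$ be a finitely generated group with word length $|\cdot|$, and let $\mu$ be a probability measure on $G$. We call $\mu$ \textbf{adapted} if its support generates $G$. It has \textbf{finite $\beta$-moment} if $\sum_g\mu(g)|g|^\beta<\infty$. A function $F$ is \textbf{harmonic} if $F(g)=\sum_h\mu(h)F(gh)$ for all $g$. The measure $\mu$ is \textbf{Liouville} if every bounded harmonic function is constant on the subgroup generated by the support of $\mu$.

The \textbf{critical constant} $\Cr(G)$ is the infimum of those $\beta$ for which all symmetric measures with finite $\beta$-moment are Liouville. If $G$ is contracting, its \textbf{critical exponent} is $p_c(G)=\inf\{p>0:\eta_p<1\}$, where
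$$
\eta_p=\lim_{n\to\infty}\Bigg(\limsup_{|g|\to\infty}\frac{1}{|g|}\Big(\sum_{v\in X^n}\big|\,g|_v\,\big|^p\Big)^{1/p}\Bigg)^{1/n}.
$$

\begin{thm}[{\cite[Theorems 1.1 and 1.3]{MNZ}}]\label{mnz}
Let $G$ be a finitely generated contracting group with $\alpha=\cdim(G)<2$. Then every symmetric measure on $G$ with finite $\beta$-moment for some $\beta>\alpha$ is Liouville. Moreover, $\Cr(G)\leq p_c(G)\leq\cdim(G)$.
\end{thm}

For a groupoid $\mathcal H$ of germs of homeomorphisms of a space, $[[\mathcal H]]$ denotes the group of homeomorphisms all of whose germs lie in $\mathcal H$.

\begin{thm}[{\cite[Theorem 3.1]{JNS}}]\label{jns}
Let $G$ be a finitely generated group of homeomorphisms of a topological space, and let $\mathcal H$ be a groupoid of germs of homeomorphisms of the same space. Call a point $x$ singular for $g\in G$ if the germ of $g$ at $x$ is not in $\mathcal H$. Suppose that
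\begin{enumerate}
\item the group $[[\mathcal H]]$ is amenable;
\item every $g\in G$ has finitely many singular points;
\item the Schreier graph of the $G$-orbit of every singular point is recurrent;
\item for every point $x$, the group of germs at $x$ of the elements of $G$ fixing $x$ is amenable.
\end{enumerate}
Then $G$ is amenable.
\end{thm}

\section{Star models and branch hulls}

\subsection{Star models}

Let $G\leq\Aut(X^*)$ be generated by finite subgroups $B_1,\dots,B_r$. Let $\Sigma$ be the metric tree formed by $r$ segments of length $1$, called \textbf{legs}, issuing from a common point $o$. The free end of the $i$-th leg is called its \textbf{tip} and is denoted by $\zeta_i$ or $\zeta(B_i)$, or by $\zeta(s)$ if $B_i=\langle s\rangle$.

\begin{defi}
A \textbf{star model} of $G$ consists of an integer \textbf{rank} for each leg and of continuous piecewise linear maps $I_x:\Sigma\to\Sigma$, $x\in X$, such that for all $i$, all $s\in B_i$ and all $x\in X$:
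\begin{itemize}
\item[\rm(M1)] $I_{s(x)}(\zeta_i)=I_x(\zeta_i)$;
\item[\rm(M2)] either $s|_x=1$, or there is $j$ such that $s|_x\in B_j$ and $I_x(\zeta_i)=\zeta_j$;
\item[\rm(M3)] if $I_x$ maps a subinterval of the $i$-th leg onto a non-degenerate subinterval of the $j$-th leg, then the rank of the $j$-th leg is at most that of the $i$-th leg.
\end{itemize}
For $p>1$, let $\kappa_p$ be the essential supremum over $y\in\Sigma$ of $\sum|I_x'(z)|^{p-1}$. Here the sum runs over the pairs $(x,z)\in X\times\Sigma$ such that $I_x(z)=y$ and the legs containing $z$ and $y$ have equal rank.
\end{defi}

By (M2), the set $S=\bigcup_iB_i$ is closed under taking sections, so $G$ is self-similar. For a word $v=x_1\dots x_n$, put $I_v=I_{x_n}\circ\dots\circ I_{x_1}$.

\begin{lem}\label{iterate}
The maps $I_v$, $v\in X^n$, form a star model for the action of $G$ on words over the alphabet $X^n$, with constant at most $\kappa_p^n$.
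\end{lem}

\begin{proof}
Let $s\in B_i$ and $v=xw$. By (M1), we have $I_{s(v)}(\zeta_i)=I_{s|_x(w)}(I_x(\zeta_i))$. If $s|_x=1$, this point is $I_v(\zeta_i)$, and $s|_v=1$. Otherwise $s|_x\in B_j$ and $I_x(\zeta_i)=\zeta_j$, and (M1), (M2) for $(s,v)$ follow by induction from the same properties for $(s|_x,w)$.

Property (M3) is preserved by composition. By (M3), if a generic point $y$ has a preimage under $I_v$ of the same rank, then all intermediate points have this rank too. The bound $\kappa_p^n$ now follows from the chain rule.
\end{proof}

\begin{prop}\label{upper}
Suppose that $G$ has a star model with $\kappa_p<1$. Then $G$ is contracting, its nucleus is contained in $S$, and $\cdim(G)\leq p$.
\end{prop}

\begin{proof}
Consider the bounded operator on $L^\infty(\Sigma)$ given by
$$
\mathcal Tf(y)=\sum_{(x,z):\,I_x(z)=y}|I_x'(z)|^{p-1}f(z).
$$
By (M3), it is block triangular with respect to the decomposition of $\Sigma$ by rank. Its diagonal blocks have norm at most $\kappa_p$, so its spectral radius is less than $1$. The chain rule and a change of variables give $\sum_{v\in X^n}\int_\Sigma|I_v'|^p=\int_\Sigma\mathcal T^n1$.

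Let $d(v)$ be the diameter of $I_v(\Sigma)$. Since $d(v)\leq\int_\Sigma|I_v'|$, H\"older's inequality yields constants $C$ and $\rho<1$ such that
\begin{equation}\label{decay}
\sum_{v\in X^n}d(v)^p\leq C\rho^n\qquad\text{for all }n.
\end{equation}
Let $g=s_m\cdots s_1$ with $s_i\in S$, let $v_0\in X^*$, and put $v_i=s_i(v_{i-1})$. We claim that
\begin{equation}\label{short}
d(v_0)+\dots+d(v_m)<2\quad\Longrightarrow\quad g|_{v_0}\in S.
\end{equation}
Indeed, by Lemma \ref{iterate} and (M1), consecutive sets $I_{v_i}(\Sigma)$ intersect. Their union therefore has diameter less than $2$ and contains at most one tip. By (M2), all the sections $s_i|_{v_{i-1}}$ lie in one group $B_j$, and so does their product $g|_{v_0}$.

By (\ref{decay}), the hypothesis of (\ref{short}) holds for a given $g$ and all long enough $v_0$. Hence $G$ is contracting and $\nuc\subset S$.

Choose $n_0$ such that $s|_w\in\nuc$ for all $s\in S$ and $w\in X^{n_0}$. For $n>n_0$, write the vertices of $\Gamma_n$ as $vw$ with $|w|=n_0$, and put $\phi(vw,s)=d(v)+d(s(v))$. If the sum of $\phi$ along a non-empty path is less than $1$, then by (\ref{short}) the product of its labels has the form $s|_w$ with $s\in S$, and so lies in $\nuc$. Thus $\phi$ is admissible, and
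$$
M_p(n)\leq2^p\,|\nuc|\,|X|^{n_0}\,C\rho^{n-n_0}.
$$
Therefore $\theta_p<1$, and Theorem \ref{modulus} applies.
\end{proof}

\subsection{The branch hull of a self-similar group}

Let $L\leq\Aut(Y^*)$ be a finitely generated self-similar group, where $|Y|\geq3$. Choose an alphabet $X\supset Y$ with $|X|=2|Y|$, and two distinct letters $\sharp,\flat\in X\setminus Y$. We embed $L$ in $\Aut(X^*)$ by the rule
$$
g(vxw)=g(v)xw\qquad(v\in Y^*,\ x\in X\setminus Y,\ w\in X^*).
$$
The new action is again self-similar. Let $A$ be the alternating group of $X$, acting on the first letter only. For $\sigma\in A$, let $\bar\sigma$ be the automorphism that fixes the first letter and has sections
$$
\bar\sigma|_\sharp=\bar\sigma,\qquad\bar\sigma|_\flat=\sigma,\qquad\bar\sigma|_x=1\quad\text{for }x\neq\sharp,\flat.
$$
In other words, $\bar\sigma$ applies $\sigma$ to the letter following a prefix of the form $\sharp^j\flat$ and changes nothing else. These automorphisms form a group $\bar A\cong A$.

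\begin{defi}
The \textbf{branch hull} of $L$ is the self-similar group $\widehat L=\langle L,A,\bar A\rangle\leq\Aut(X^*)$.
\end{defi}

\begin{prop}\label{hull}
\begin{enumerate}
\item If $L$ is amenable, then so is $\widehat L$.
\item Suppose that $L$ is generated by elements of finite order, and that the sections $g|_y$ with $g\in L$, $y\in Y$ generate $L$. Then $\widehat L$ is self-replicating, regular branch and just-infinite.
\item Every star model of $L$ extends to a star model of $\widehat L$, with two new legs for $A$ and $\bar A$. If the old model has constant $\kappa_p$, the new one has constant $\max\{\kappa_p,2^{1-p}\}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Part 1.} Let $R_n\cong L\wr\Sym(X^n)$ be the group of homeomorphisms of $X^\omega$ of the form $vw\mapsto\pi(v)g_v(w)$, where $v\in X^n$, $\pi\in\Sym(X^n)$ and $g_v\in L$. By self-similarity $R_n\leq R_{n+1}$, so $R=\bigcup_nR_n$ is an amenable group. Let $\mathcal H$ be its groupoid of germs. We check the four conditions of Theorem \ref{jns}.

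By compactness, for each element of $[[\mathcal H]]$ there is $n$ such that this element agrees on every cylinder of level $n$ with an element of $R_n$. Hence $[[\mathcal H]]=R$, which gives the first condition.

The groups $L$ and $A$ lie in $R$, and the only possible singular point of an element of $\bar A$ is $\sharp^\omega$. So every element of $\widehat L$ has finitely many singular points, all of them in the orbit $\Omega$ of $\sharp^\omega$.

Take as generators $A$, $\bar A$ and a finite symmetric generating set of $L$. Put $F_n=X^n\sharp^\omega$ for $n\geq1$. The groups $L$ and $\bar A$ fix $\sharp^\omega$. Hence a generator $s$ can move a point $v\sharp^\omega\in F_n$ out of $F_n$ only if $s\in\bar A$ and $v=\sharp^{n-1}\flat$, and the image then lies in $F_{n+1}$. So $\Omega\subset\bigcup_nF_n$, and the edges leaving the finite sets $F_n$ form disjoint cutsets of bounded size. By the Nash-Williams criterion \cite[Section 2.5]{LP}, the Schreier graph of $\Omega$ is recurrent.

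If $x\notin\Omega$, then the group of germs at $x$ embeds in a quotient of the stabilizer of $x$ in $R$, so it is amenable. The sections of a generator along a sequence ending in $\sharp^\omega$ eventually lie in $\bar A$, and by (\ref{chain}) the same is true for all elements of $\widehat L$. So the group of germs at $\sharp^\omega$, and hence at every point of $\Omega$, is finite.

\emph{Part 2.} Given $g\in\widehat L$ and $x,y\in X$, choose $\sigma,\sigma'\in A$ with $\sigma(y)=x$ and $\sigma'(g(x))=y$. Then $\sigma'g\sigma$ fixes $y$ and has section $g|_x$ there. The sections $g|_x$ generate $L$ and include $A$ and $\bar A$. Hence $\widehat L$ is self-replicating.

Let $W=\langle A,\bar A\rangle$, and let $\pi\in A$ fix $\sharp$ and move $\flat$. The commutator $[\bar\sigma_1,\pi\bar\sigma_2\pi^{-1}]$ fixes the first level. Its section at $\sharp$ is $[\bar\sigma_1,\bar\sigma_2]$, and its other first-level sections are trivial. Since $A$ is perfect, for every $\sigma\in A$ the group $W$ contains the automorphism that acts as $\bar\sigma$ below $\sharp$ and trivially elsewhere. Dividing $\bar\sigma$ by it, we obtain the automorphism that acts as $\sigma$ below $\flat$ and trivially elsewhere. Conjugating by $A$ gives $W^X\leq W$.

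Let $K$ be the normal closure of $W$ in $\widehat L$. Conjugating $W^X$ by stabilizers of letters and using self-replication, we get $K^X\leq K$. There is $\pi\in A$ with $\pi(Y)=X\setminus Y$. The groups $L$ and $\pi L\pi^{-1}$ have disjoint supports, so they commute, and each of them maps onto $\widehat L/K$. Thus $\widehat L/K$ is a finitely generated abelian group generated by elements of finite order. It is finite, and $\widehat L$ is regular branch.

The group $K$ is perfect, being generated by conjugates of $A$ and $\bar A$. Therefore $K^{X^n}$ lies in the derived subgroup of the rigid stabilizer of the $n$-th level. It has finite index in $\widehat L\wr\Sym(X^n)$, hence in $\widehat L$. So $\widehat L$ is just-infinite.

\emph{Part 3.} Give the two new legs a common rank, greater than all the old ranks. Together they form a segment $J$ of length $2$. Define the maps as follows.
\begin{itemize}
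\item For $y\in Y$, the map $I_y$ is unchanged on the old legs and constant on the leg of $\bar A$. It sends the leg of $A$ at constant speed onto the segment from $I_y(o)$ to $o$.
\item The map $I_\sharp$ sends $J$ linearly onto the leg of $\bar A$, with $\zeta(\bar A)\mapsto\zeta(\bar A)$ and $\zeta(A)\mapsto o$. The map $I_\flat$ sends $J$ linearly onto the leg of $A$, with $\zeta(\bar A)\mapsto\zeta(A)$ and $\zeta(A)\mapsto o$. Both are constant on the old legs.
\item For every other letter $x$, the map $I_x$ is constant with value $o$.
\end{itemize}
Conditions (M1) and (M2) hold for the old subgroups, because these fix the new letters with trivial sections. They hold for $A$ because $I_x(\zeta(A))=o$ for all $x$, and for $\bar A$ by the choice of $I_\sharp$ and $I_\flat$. Condition (M3) is clear. A generic point of an old leg acquires no new preimages of its own rank. A generic point of $J$ has exactly one preimage, with slope $1/2$.
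\end{proof}

We shall also need to know how quickly $A$ and $\bar A$ can change a prefix.

\begin{lem}\label{prefix}
If two sequences in $X^\omega$ differ only in their first $c$ letters, then one is mapped to the other by a product of at most $2^c-1$ elements of $A\cup\bar A$.
\end{lem}

\begin{proof}
This is clear for $c\leq1$. For $c\geq2$, use induction to replace the first $c-1$ letters by $\sharp^{c-2}\flat$, change the $c$-th letter by an element of $\bar A$, and use induction again.
\end{proof}

\section{The groups $G_{k,q}$}

Fix integers $k\geq1$ and $q\geq2$, and put
$$
N=2^k,\qquad\alpha=1+\tfrac1k\log_2q,\qquad\text{so that }q=N^{\alpha-1}.
$$
The numbers $\alpha$ obtained in this way are dense in $(1,\infty)$. We can now state the main result.

\begin{thm}\label{main}
There is a finitely generated self-similar group $G=G_{k,q}$, over an alphabet of $2q\cdot24^k$ letters, with the following properties.
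\begin{enumerate}
\item The group $G$ is amenable, self-replicating, regular branch and just-infinite.
\item The group $G$ is contracting, and $\cdim(G)=\alpha$.
\item If $\alpha\geq2$, then no adapted measure on $G$ with finite first moment is Liouville.
\item There is a symmetric adapted measure on $G$ with finite $\alpha$-moment that is not Liouville.
\end{enumerate}
\end{thm}

Parts 1 and 2 are proved in this section, and Parts 3 and 4 in the next one. Together with Theorem \ref{mnz}, they give the following.

\begin{cor}\label{maincor}
\begin{enumerate}
\item The contracting group $G_{1,2}$ is amenable, has conformal dimension $2$, and none of its simple random walks is Liouville. No finitely generated contracting group of smaller conformal dimension has a non-Liouville simple random walk.
\item If $\alpha<2$, then $\Cr(G_{k,q})=p_c(G_{k,q})=\cdim(G_{k,q})=\alpha$, and the conclusion of Theorem \ref{mnz} fails for $\beta=\alpha$.
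\end{enumerate}
\end{cor}

\subsection{Parallel lines}

The infinite dihedral group acts on binary words by the involutions
$$
a(\varepsilon w)=(1-\varepsilon)w,\qquad b(0w)=0\,b(w),\qquad b(1w)=1\,a(w).
$$
The element $t=ab$ changes the first letter, and $t^2(0w)=0\,t(w)$, $t^2(1w)=1\,t^{-1}(w)$. By induction, the $t$-orbit of $0^j$ has exactly $2^j$ elements, and
\begin{equation}\label{odometer}
t^{2^j}(0^jw)=0^j\,t(w),\qquad t^{2^j}(0^\omega)=0^j10^\omega.
\end{equation}
In particular, the points $t^i(0^\omega)$, $i\in\Z$, are distinct.

Let $Y_0=\{0,1\}\times\{0,\dots,5\}$. We call $\varepsilon$ the \textbf{digit} and $j$ the \textbf{type} of a letter $(\varepsilon,j)$, and we abbreviate $(0,0)$ and $(1,0)$ to $0$ and $1$. For $0\leq i\leq5$, define $a_i,b_i\in\Aut(Y_0^*)$ as follows. They fix every word whose first letter has type greater than $i$, while for $j\leq i$,
$$
a_i\big((\varepsilon,j)w\big)=(1-\varepsilon,j)w,\qquad b_i\big((0,j)w\big)=(0,j)\,b_j(w),\qquad b_i\big((1,j)w\big)=(1,j)\,a_j(w).
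$$
Thus $a_i$ and $b_i$ preserve types. They act as $a$ and $b$ on the digits of the longest prefix whose types satisfy $i\geq j_1\geq j_2\geq\cdots$, and they leave the rest of the word unchanged. Let $D$ be the group generated by these twelve involutions, and put $t_i=a_ib_i$.

Let $H=\widehat D$. We denote its alphabet, which has $24$ letters, by $X_1$, and the two alternating groups used in its definition by $A_1$ and $\bar A_1$.

\begin{lem}\label{lemH}
The group $H$ is amenable, self-replicating and generated by elements of finite order. It has a star model with $\kappa_p=2^{1-p}$, whose finite subgroups are $\langle a_i\rangle$, $\langle b_i\rangle$, $A_1$, $\bar A_1$, and in which $I_0$ fixes $\zeta(b_0)$.
\end{lem}

\begin{proof}
Consider the words whose first letter has a given type $j$. On them, $a_i$ and $b_i$ act as $a_j$ and $b_j$ if $i\geq j$, and trivially otherwise. So $D$ embeds in a product of six dihedral groups and is amenable. Each generator of $D$ is a first-level section of some $b_j$. The first assertion now follows from Parts 1 and 2 of Proposition \ref{hull}.

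By Part 3 of that proposition, it remains to construct a suitable model of $D$. Give the legs of $a_i$ and $b_i$ rank $i$, and let $J_i$ be their union. For $i\geq j$, let $I_{(0,j)}$ send $J_i$ linearly onto the leg of $b_j$, and let $I_{(1,j)}$ send $J_i$ linearly onto the leg of $a_j$. In both cases $\zeta(a_i)$ goes to $o$ and $\zeta(b_i)$ goes to the tip. For $i<j$, let both maps be constant on $J_i$. Conditions (M1)--(M3) are immediate from the definition of $a_i$ and $b_i$. A generic point has exactly one preimage of its own rank, with slope $1/2$.
\end{proof}

\subsection{Sheets and a lamp}

We call the elements of $X_1^k$ \textbf{blocks}, and put $\mathbf 0=0^k$. Let $Y=X_1^k\times\Z/q\Z$. A finite or infinite word over $Y$ is written as a pair $(w,m)$, where $w=z_1z_2\dots$ is a sequence of blocks and $m=m_1m_2\dots$ is a sequence of \textbf{marks} in $\Z/q\Z$. We also regard $w$ as a word over $X_1$. The group $H$ acts by $h(w,m)=(h(w),m)$.

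We define two more automorphisms $\ell$ and $\lambda$ of $Y^*$. If all blocks of $w$ equal $\mathbf 0$, then both fix $(w,m)$. Otherwise let $n$ be the first index with $z_n\neq\mathbf 0$. Then
\begin{itemize}
\item $\ell$ adds $1$ to $m_n$;
\item $\lambda$ adds $1$ to $m_n$ if $m_1=\dots=m_{n-1}=0$, and fixes $(w,m)$ otherwise.
\end{itemize}
Their only non-trivial first-level sections are $\ell|_{(\mathbf 0,j)}=\ell$, for $j\in\Z/q\Z$, and $\lambda|_{(\mathbf 0,0)}=\lambda$.

Since $b_0$ fixes $0^\omega$, it preserves the index $n$. Hence $b_0$, $\ell$ and $\lambda$ commute. In fact
\begin{equation}\label{groupB}
B:=\langle b_0,\ell,\lambda\rangle=\langle b_0\rangle\times\langle\ell\rangle\times\langle\lambda\rangle\cong\Z/2\Z\times\Z/q\Z\times\Z/q\Z.
\end{equation}
Indeed, only $b_0$ changes blocks. For $z\neq\mathbf 0$, the element $\ell^i\lambda^j$ adds $i$ to the last mark of the word $(\mathbf 0,1)(z,0)$, and it adds $i+j$ to the mark of the letter $(z,0)$.

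\begin{defi}
We put $L=\langle H,\ell,\lambda\rangle\leq\Aut(Y^*)$ and $G_{k,q}=\widehat L$.
\end{defi}

\begin{lem}\label{lemL}
The group $L$ is amenable and has a star model with $\kappa_p\leq N^{\alpha-p}$.
\end{lem}

\begin{proof}
The $H$-conjugates of $\ell$ and $\lambda$ generate a normal subgroup $Q$ of $L$, and $L=QH$. Each of these conjugates, applied to $(w,m)$, preserves $w$ and changes at most one mark, at a position that depends only on $w$. So a subgroup generated by $c$ of them has orbits of size at most $q^c$ on $Y^*$. A finitely generated group has only finitely many homomorphisms to $\Sym(q^c)$, so this subgroup is finite. Thus $Q$ is locally finite, and $L$ is amenable.

Take the model of $H$ over the alphabet of blocks provided by Lemmas \ref{lemH} and \ref{iterate}. Its constant is at most $N^{1-p}$. Replace the subgroup $\langle b_0\rangle$ by $B$, and put $I_{(z,j)}=I_z$. The constant is multiplied by $q$, so it is at most $qN^{1-p}=N^{\alpha-p}$.

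Only (M1) and (M2) for the elements of $B$ need to be checked. Let $s=b_0^\varepsilon s'$ with $s'\in\langle\ell,\lambda\rangle$. Then $s$ acts on blocks as $b_0^\varepsilon$, which gives (M1). If $z\neq\mathbf 0$, then $s|_{(z,j)}=b_0^\varepsilon|_z$, and (M2) is inherited from $H$. If $z=\mathbf 0$, then $s|_{(z,j)}\in B$, and $I_{\mathbf 0}$ fixes $\zeta(B)$.
\end{proof}

\subsection{Conformal dimension and Proof of Theorem \ref{main}, Parts 1 and 2}

From now on $G=G_{k,q}$. Its alphabet $X$ has $2|Y|=2q\cdot24^k$ letters, and $A$, $\bar A$ are the alternating groups added to $L$.

\begin{proof}[Proof of Theorem \ref{main}, Part 1]
The group $L$ is amenable and generated by elements of finite order. Since $H$ is self-replicating, every element of $H$ is a section of an element of $H$ at a block. Moreover, $\ell$ and $\lambda$ are first-level sections of themselves. So Parts 1 and 2 of Proposition \ref{hull} apply.
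\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Part 2]
By Lemma \ref{lemL} and Proposition \ref{hull}, the group $G$ has a star model with $\kappa_p\leq\max\{N^{\alpha-p},2^{1-p}\}$. This is less than $1$ for all $p>\alpha$. By Proposition \ref{upper}, $G$ is contracting, $\cdim(G)\leq\alpha$, and all elements of the nucleus $\nuc$ have finite order.

For the lower bound, note that $a_0$ and $b_0$ occur as sections of $b_0$ at arbitrarily deep levels, so they lie in $\nuc$. For each $m\in(\Z/q\Z)^n$, consider the path in $\Gamma_n$ that starts at $(\mathbf 0^n,m)$ and applies $b_0$ and $a_0$ alternately, $N^n$ times each. By (\ref{odometer}), the product of its labels is $t_0$, which has infinite order. So the path is essential.

The $t_0$-orbit of the starting point has $N^n$ elements, so the path consists of $2N^n$ distinct arrows. Different $m$ give disjoint paths. Applying H\"older's inequality on each path, we obtain
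$$
M_p(n)\geq q^n(2N^n)^{1-p}=2^{1-p}N^{(\alpha-p)n}.
$$
Hence $\theta_p\geq1$ for $1\leq p\leq\alpha$, and $\cdim(G)\geq\alpha$ by Theorem \ref{modulus}.
\end{proof}

\section{Random walks on the groups $G_{k,q}$}

\subsection{Transience of an orbital Schreier graph}

Let $e=(\mathbf 0,0)\in Y$, let $\xi=e^\omega$, and let $\mathcal O$ be the $G$-orbit of $\xi$. All functions below are real-valued. If $f$ is a square-summable function on a set on which $g$ acts, we put
$$
E_g(f)=\sum_x|f(gx)-f(x)|^2,\qquad\text{and}\qquad E_\mu(f)=\sum_g\mu(g)E_g(f).
$$
We have $E_{g^{-1}}=E_g$ and $E_{gh}^{1/2}\leq E_g^{1/2}+E_h^{1/2}$. Consequently, if $\mu$ is adapted, then each $E_g$ is bounded by a constant multiple of $E_\mu$. The letter $C$ will denote constants that may depend on $k$, $q$ and $\mu$ and may change from line to line.

Let $\nu$ be the symmetric probability measure on $\Z\setminus\{0\}$ with $\nu(j)$ proportional to
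$$
|j|^{-1-\alpha}\big(\log(1+|j|)\big)^{-2}.
$$
It has finite $\alpha$-moment.

\begin{defi}
A probability measure $\mu$ on $G$ is \textbf{dominant} if it is adapted and there is a constant $C$ such that $\sum_j\nu(j)E_{t_5^j}(f)\leq CE_\mu(f)$ for all $f\in\ell^2(\mathcal O)$.
\end{defi}

We shall show that the walk induced on $\mathcal O$ by a dominant measure is transient. We treat first one line, then one sheet, and then the whole orbit. For $\varphi:\Z\to\mathbb R$, put $\mathcal Q(\varphi)=\sum_{i,j}\nu(j)|\varphi(i+j)-\varphi(i)|^2$.

\begin{lem}\label{line}
If $r\geq1$ is an integer and $|x-y|\leq2^r$, then $|\varphi(x)-\varphi(y)|^2\leq Cr^22^{r(\alpha-1)}\mathcal Q(\varphi)$.
\end{lem}

\begin{proof}
Let $I$ and $J$ be intervals of integers with at least $2^s$ elements each, whose union has diameter at most $2^{s+1}$. Since $\nu(j)$ decreases with $|j|$, the squared difference between the means of $\varphi$ on $I$ and on $J$ is at most
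$$
4^{-s}\sum_{i\in I,\ i'\in J}|\varphi(i)-\varphi(i')|^2\leq\frac{\mathcal Q(\varphi)}{4^s\,\nu(2^{s+1})}\leq C(s+1)^22^{s(\alpha-1)}\mathcal Q(\varphi).
$$
Apply this to $[x,x+2^s)$ and $[x,x+2^{s+1})$ for $0\leq s<r$, to the same pairs with $y$ in place of $x$, and to $[x,x+2^r)$ and $[y,y+2^r)$. Since $\alpha>1$, the square roots of these bounds add up to at most $Cr2^{r(\alpha-1)/2}\mathcal Q(\varphi)^{1/2}$.
\end{proof}

Let $\mathcal O_H\subset X_1^\omega$ be the $H$-orbit of $0^\omega$. By (\ref{odometer}), it contains the points
$$
w_n=0^{k(n-1)}10^\omega=t_0^{N^{n-1}}(0^\omega),\qquad n\geq1.
$$
The first block of $w_n$ different from $\mathbf 0$ is the $n$-th one. For a square-summable function $f$ on $\mathcal O_H$ or on $\mathcal O$, put
$$
\mathcal E(f)=\sum_j\nu(j)E_{t_5^j}(f)+\sum_{s\in A_1\cup\bar A_1}E_s(f).
$$

\begin{lem}\label{sheet}
For all $f\in\ell^2(\mathcal O_H)$ and $n\geq1$, we have $|f(w_n)-f(w_{n+1})|^2\leq Cq^nn^{-3}\mathcal E(f)$.
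\end{lem}

\begin{proof}
Let $c=\lfloor n/2\rfloor$. Consider the non-increasing infinite sequences of types $\tau$ that vanish after the $c$-th term. Their number is $\binom{c+5}{5}\geq(n/2)^5/120$. For a binary sequence $w$, let $w^\tau\in Y_0^\omega$ be the sequence with digits $w$ and types $\tau$. Since $\tau$ is non-increasing, $t_5(w^\tau)=t(w)^\tau$.

Let $w$ be $w_n$ or $w_{n+1}$. By Lemma \ref{prefix}, the points $w$ and $w^\tau$ are joined by a simple path with fewer than $2^c$ edges labeled by $A_1\cup\bar A_1$. So $w^\tau\in\mathcal O_H$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{rung}
|f(w)-f(w^\tau)|^2\leq2^c\mathcal E(f)\leq q^{n/2}\mathcal E(f)\leq Cq^nn^{-3}\mathcal E(f).
\end{equation}
Put $\varphi_\tau(i)=f\big(t^i(0^\omega)^\tau\big)$. The points $t^i(0^\omega)^\tau$ are distinct for distinct pairs $(i,\tau)$, so $\sum_\tau\mathcal Q(\varphi_\tau)\leq\mathcal E(f)$. We can therefore choose $\tau$ with $\mathcal Q(\varphi_\tau)\leq Cn^{-5}\mathcal E(f)$. Lemma \ref{line} with $r=kn$ gives
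$$
|f(w_n^\tau)-f(w_{n+1}^\tau)|^2=|\varphi_\tau(N^{n-1})-\varphi_\tau(N^n)|^2\leq Cn^2q^nn^{-5}\mathcal E(f).
$$
Together with (\ref{rung}), this proves the lemma.
\end{proof}

Given $\mu$, let $P(x,y)=\mu\{h:h^{-1}x=y\}$ for $x,y\in\mathcal O$, and let $U=\sum_{n\geq0}P^n$ be the Green function of this Markov chain.

\begin{prop}\label{transient}
If $\mu$ is dominant, then $\sup_yU(x,y)<\infty$ for every $x\in\mathcal O$.
\end{prop}

\begin{proof}
Let $\mathcal M_n$ be the set of the $q^n$ infinite sequences of marks that vanish after the $n$-th term. At a point $(w_n,m)$, the element $\ell$ adds $1$ to the $n$-th mark. Hence $\mathcal O$ contains the pairwise disjoint $H$-invariant sheets $\mathcal O_H\times\{m\}$, $m\in\mathcal M_n$. For $f\in\ell^2(\mathcal O)$, put
$$
u_n=q^{-n}\sum_{m\in\mathcal M_n}f(w_n,m),\qquad u_n'=q^{-n}\sum_{m\in\mathcal M_n}f(w_{n+1},m).
$$
Applying Lemma \ref{sheet} on each sheet and using dominance, we get
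$$
|u_n-u_n'|^2\leq q^{-n}\sum_{m\in\mathcal M_n}Cq^nn^{-3}\mathcal E\big(f(\cdot,m)\big)\leq Cn^{-3}\mathcal E(f)\leq Cn^{-3}E_\mu(f).
$$
The number $u_{n+1}$ is the mean of $f(\ell^i(w_{n+1},m))$ over $m\in\mathcal M_n$ and $0\leq i<q$. Therefore
$$
|u_{n+1}-u_n'|^2\leq q^{-n-1}\sum_{i=0}^{q-1}E_{\ell^i}(f)\leq Cq^{-n}E_\mu(f).
$$
Moreover, $|u_n|\leq q^{-n/2}\|f\|_2$ tends to $0$. Since $\sum_n(n^{-3/2}+q^{-n/2})$ converges, we conclude that $|u_1|^2\leq CE_\mu(f)$.

Now fix $x\in\mathcal O$. Each of the $q$ points entering $u_1$ is the image of $x$ under a fixed element of $G$, and $\mu$ is adapted. So there is a constant $C_x$ such that
\begin{equation}\label{hardy}
f(x)^2\leq C_xE_\mu(f)\qquad\text{for all }f\in\ell^2(\mathcal O).
\end{equation}

The rest is the standard comparison argument for non-symmetric walks (cf.\ \cite{BLP}). The operator $P$ has norm at most $1$ on $\ell^2(\mathcal O)$, and $\langle(1-P)f,f\rangle=\frac12E_\mu(f)$. For $0<z<1$, take $f=\sum_{n\geq0}z^nP^n\delta_x$. By (\ref{hardy}),
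$$
f(x)=\langle(1-zP)f,f\rangle\geq\frac z2E_\mu(f)\geq\frac{z}{2C_x}f(x)^2.
$$
Letting $z\to1$ gives $U(x,x)\leq2C_x$. The transpose of $P$ is also a stochastic matrix; let $U^*$ be its Green function. By the strong Markov property, $U(x,y)=U^*(y,x)\leq U^*(x,x)=U(x,x)$.
\end{proof}

\subsection{Harmonic functions and Proof of Theorem \ref{main}, Parts 3 and 4}

Let
$$
S_0=\{a_i,b_i:0\leq i\leq5\}\cup A_1\cup\bar A_1\cup\langle\ell\rangle\cup A\cup\bar A.
$$
We measure word length in $G$ with respect to $S_0\cup\{\lambda^{\pm1}\}$. The next lemma says that $\lambda$ behaves like a lamp placed at $\xi$.

\begin{lem}\label{cocycle}
There is a map $c:G\times\mathcal O\to\Z/q\Z$ such that
$$
c(gh,x)=c(g,hx)+c(h,x),\qquad c(\lambda,\xi)=1,
$$
and such that $c(g,\cdot)$ is non-zero at no more than $|g|$ points.
\end{lem}

\begin{proof}
The set $S_0$ is closed under taking sections, and the section at $e$ of each of its elements lies in $\langle b_0,\ell\rangle$. Also $\lambda|_v=\lambda$ if $v$ is a power of $e$, and $\lambda|_v=1$ otherwise. Every $s\in B$ fixes $e$ and satisfies $s|_e=s$.

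It follows that a generator maps each sequence $x$ ending in $e^\omega$ to another such sequence, and that its sections at the prefixes of $x$ are eventually equal to one element of $B$. By (\ref{chain}), the same holds for all $g\in G$. Denote this element of $B$ by $[g]_x$. Then $[gh]_x=[g]_{hx}[h]_x$.

Let $c(g,x)$ be the exponent of $\lambda$ in $[g]_x$ in the decomposition (\ref{groupB}). The cocycle identity follows. Finally, $c(s,\cdot)=0$ for $s\in S_0$ and $c(\lambda^{\pm1},\cdot)=\pm\delta_\xi$, which gives the bound on the support.
\end{proof}

\begin{prop}\label{nonliouville}
A dominant measure with finite first moment is not Liouville.
\end{prop}

\begin{proof}
Let $h_1,h_2,\dots$ be independent with law $\mu$, and let $g_n=gh_1\cdots h_n$ be the random walk started at $g\in G$. The points $x_n=g_n^{-1}\xi$ form a Markov chain with transition matrix $P$. Put $Z_n=c(g_n^{-1},\xi)$. By Lemma \ref{cocycle}, $Z_{n+1}-Z_n=c(h_{n+1}^{-1},x_n)$. Since $h_{n+1}$ is independent of $x_n$,
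$$
\sum_{n\geq0}\mathbb P_g(Z_{n+1}\neq Z_n)=\sum_h\mu(h)\sum_{y:\,c(h^{-1},y)\neq0}U(x_0,y)\leq\sup_yU(x_0,y)\sum_h\mu(h)|h|.
$$
This is finite by Proposition \ref{transient}. So $Z_n$ almost surely stabilizes at a value $Z_\infty$, and $F(g)=\mathbb P_g(Z_\infty=0)$ is a bounded harmonic function.

As $\lambda$ fixes $\xi$, replacing the starting point $g$ by $\lambda g$ subtracts $1$ from every $Z_n$. Hence $F(\lambda^j)=\mathbb P_1(Z_\infty=j)$, and $\sum_{j=0}^{q-1}F(\lambda^j)=1$. If $F$ were constant, it would be equal to $1/q$. But by L\'evy's zero-one law, $F(g_n)$ converges almost surely to $0$ or to $1$. So $F$ is not constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Parts 3 and 4]
If $\alpha\geq2$, then $\nu$ has finite second moment. Since $E_{t_5^j}\leq j^2E_{t_5}$, every adapted measure is dominant. Part 3 follows from Proposition \ref{nonliouville}.

For any $\alpha$, let $\mu$ be the average of the uniform measure on $S_0\cup\{\lambda^{\pm1}\}$ and the image of $\nu$ under $j\mapsto t_5^j$. This measure is symmetric and dominant. It has finite $\alpha$-moment because $|t_5^j|\leq2|j|$. As $\alpha>1$, Proposition \ref{nonliouville} gives Part 4.
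\end{proof}

\subsection{The critical constant and the critical exponent}

By Corollary \ref{maincor}, the inequality $\Cr\leq p_c$ of Theorem \ref{mnz} is an equality for the groups $G_{k,q}$ with $\alpha<2$. We end by showing that the sheets alone produce groups for which it is strict.

\begin{prop}\label{strict}
Suppose that $\alpha<2$. Let $\Lambda=\langle a,b,\ell\rangle$ act on words over $\{0,1\}^k\times\Z/q\Z$, where $a$ and $b$ act on the blocks and $\ell$ is defined as before. Then $\Lambda$ is contracting and not virtually nilpotent, and
$$
\Cr(\Lambda)\leq1<\alpha=p_c(\Lambda)=\cdim(\Lambda).
$$
\end{prop}

\begin{proof}
Repeat the construction of the models in Lemmas \ref{lemH} and \ref{lemL}, using only the type $0$ and omitting the branch hull and $\lambda$. This gives a star model of $\Lambda$ with subgroups $\langle a\rangle$, $\langle b,\ell\rangle$ and with $\kappa_p\leq N^{\alpha-p}$. So $\Lambda$ is contracting and $\cdim(\Lambda)\leq\alpha$.

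The action on blocks is a homomorphism from $\Lambda$ onto the dihedral group $\langle a,b\rangle$ that kills $\ell$. It shows that $|t^j|=2|j|$. The element $t^{jN^n}$ has section $t^{\pm j}$ at each of the $(Nq)^n=N^{\alpha n}$ vertices of level $n$. Hence $\eta_p\geq N^{\alpha/p-1}$ and $p_c(\Lambda)\geq\alpha$. Theorem \ref{mnz} now gives $p_c(\Lambda)=\cdim(\Lambda)=\alpha$.

The kernel $Q$ of this homomorphism acts by translations of the marks that depend only on the blocks, so it is abelian of exponent $q$. The conjugate $t^i\ell t^{-i}$ fixes an infinite word $(w,m)$ exactly when $w=t^i(0^\omega)$, so $Q$ is infinite. A finitely generated virtually nilpotent group has no infinite torsion subgroup, so $\Lambda$ is not virtually nilpotent.

Finally, let $\mu$ be a symmetric measure on $\Lambda$ with finite first moment. Its projection to the virtually cyclic group $\langle a,b\rangle$ is recurrent. Thus the random walk returns to $Q$ infinitely often, and its Poisson boundary is that of the induced walk on $Q$ \cite{Fu}. Since $Q$ is abelian, this boundary is trivial by the Choquet--Deny theorem. Hence $\Cr(\Lambda)\leq1$.
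\end{proof}

\end{document}
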